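\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=14.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Explicit locally maximally entangled states in all formats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicitly a locally maximally entangled state in every tensor format that contains one. In particular we obtain absolutely maximally entangled states of three parties for all possible local dimensions. In a range of formats which includes all those that cannot be reduced by castling, apart from trivial ones, we give a closed formula for the amplitudes and also a state with nearly minimal support.
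\end{abstract}

\section{Introduction}
A state of format $d=(d_1,\ldots,d_n)$ is a unit vector $\psi\in\C^{d_1}\otimes\cdots\otimes\C^{d_n}$, and its amplitudes are its coordinates in the standard product basis. The $i$-th marginal of $\psi$ is the partial trace of $\psi\psi^*$ over all factors but the $i$-th. The state is \emph{locally maximally entangled} (LME) if its $i$-th marginal is $I/d_i$ for every $i$. Such states are also called $1$-uniform, and for $n=3$ they are the absolutely maximally entangled states. By the Kempf--Ness theorem \cite{KN}, their multiples represent the nonzero closed orbits of $\prod_i SL(d_i)$.

Bryan, Reichstein and Van Raamsdonk \cite{BRV} determined the formats in which LME states exist. They reduce the format by castling transformations \cite{SK}, and then use geometric invariant theory and results on generic stabilizers. This argument does not exhibit a state. In the companion paper with Leutheusser \cite{BLRV} they describe all LME states of formats $(2,d_2,d_3)$, and obtain others as invariant vectors in tensor products of irreducible group representations. For a general format, a state is only available as the limit of a gradient flow.

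Further families are known. Goyeneche, Bielawski and \.Zyczkowski \cite{GBZ} use mixed orthogonal arrays. Shen and Chen \cite{SC} study three parties with $d_3\le d_1+d_2-1$ by means of nonnegative arrays with prescribed row, column and diagonal sums. To our knowledge, the problem of constructing an LME state in every format which has one has remained open, even for $n=3$.

In this paper we solve this problem. Factors of dimension one and the order of the factors play no role, so we may assume that the format is \emph{normalized}, that is, $2\le d_1\le\cdots\le d_n$. Put $D=d_1\cdots d_n$, and let $K=\Q(\sqrt2,\sqrt3,\sqrt5,\ldots)$. By an \emph{operation} we mean a field operation or a comparison in $K$, or taking the integer part or the square root of a nonnegative rational number.

\begin{thm}\label{main}
Let $d$ be a normalized format, $n\ge2$, in which an LME state exists. Then the construction of \S5 gives a real LME state of format $d$ with amplitudes in $K$. It uses at most $\log_2D$ castling transformations and $O(D^{3/2})$ operations.
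\end{thm}

The main step concerns the following formats. We call a normalized format \emph{central} if $n\ge3$ and
\[
(\ast)\qquad d_{n-1}+d_n\le d_1\cdots d_{n-1}.
\]
Every normalized format with $d_n\le\frac12d_1\cdots d_{n-1}$ is central. These are the formats for which the argument of \cite{BRV} is not constructive.

\begin{thm}\label{central}
Let $d$ be a central format.
\begin{enumerate}
\item There is an LME state of format $d$ given by a closed formula. Each amplitude has the form $\sqrt q\,\exp(2\pi\sqrt{-1}\,r)$, where the rational numbers $q$ and $r$ are computed from $d$ and the index of the amplitude in time polynomial in $\log D$.
\item Put $F=d_1+\cdots+d_{n-2}+2d_{n-1}$. There is a real LME state of format $d$ with at most $d_n+F\lceil\log_2F\rceil$ nonzero amplitudes, all of which have rational squares.
\end{enumerate}
\end{thm}

No divisibility among the $d_i$ is assumed. Any LME state has at least $d_n$ nonzero amplitudes, and $F\le nd_n$. Hence the second bound is optimal up to a factor $O(n\log(nd_n))$. For a general format which is not central, Theorem \ref{main} gives an exact recursion rather than a closed formula, and its bound counts operations rather than bit operations.

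We split the product basis of the first $n-1$ factors into $d_{n-1}$ codes of minimum distance two. On each code we place an orthogonal projection with a prescribed diagonal. The new ingredient is formula \eqref{density}, which gives a diagonal having uniform marginals and an integer sum on every code. The other ingredients are known. Supports of minimum distance two are used to make marginals diagonal in \cite{Franz,GBZ,SC}. Projections with a prescribed diagonal go back to Horn \cite{Horn} and Kadison \cite{Kadison}. The plan of combining a direct construction in a reduced range with orthogonal complements was used for tight fusion frames in \cite{CFMWZ}.

In \S2 we collect three elementary lemmas. Central formats are treated in \S3, where we prove Theorem \ref{central}. In \S4 we carry out a castling transformation over $K$, and in \S5 we prove Theorem \ref{main}. Examples are given in \S6. The proofs do not use the existence theorem of \cite{BRV}.

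\section{Preliminaries}
{\bf 2.1 \ Marginals and codes}

\medskip\noindent
For a format $d$ with $n\ge2$ we put
\[
N=d_1\cdots d_{n-1},\qquad c=d_n,\qquad Z=\prod_{i=1}^{n-1}\{0,1,\ldots,d_i-1\}.
\]
We identify $\C^{d_1}\otimes\cdots\otimes\C^{d_{n-1}}$ with $\C^Z$, with standard basis $\{e_z\}_{z\in Z}$. For an operator $P$ on $\C^Z$, we denote by $P^{(i)}$ its partial trace over all factors but the $i$-th. Every vector of format $d$ is written uniquely as
\begin{equation}\label{slices}
\psi=\frac1{\sqrt c}\sum_{k=0}^{c-1}v_k\otimes e_k,\qquad v_k\in\C^Z.
\end{equation}

\begin{lem}\label{proj}
The vector \eqref{slices} is an LME state if and only if $v_0,\ldots,v_{c-1}$ are orthonormal and $P=\sum_kv_kv_k^*$ satisfies $P^{(i)}=(c/d_i)I$ for $1\le i\le n-1$. In particular there is no LME state if $c>N$. If $c=N$, the standard basis of $\C^Z$ gives one.
\end{lem}
\begin{proof}
The entries of the last marginal are the inner products of the $v_k$ divided by $c$. For $i<n$ the $i$-th marginal is $P^{(i)}/c$. This proves the criterion. The last two assertions follow from $\dim\C^Z=N$ and $I^{(i)}=(N/d_i)I$.
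\end{proof}

A subset of $Z$ is called a \emph{code} if any two distinct points of it differ in at least two coordinates.

\begin{lem}\label{code}
Suppose that the support of each $v_k$ is a code, and put $P=\sum_kv_kv_k^*$ and $x(z)=\sum_k|v_k(z)|^2$. Then $P^{(i)}$ is diagonal, and its $t$-th diagonal entry is $\sum_{z_i=t}x(z)$.
\end{lem}
\begin{proof}
The $(t,t')$-entry of $P^{(i)}$ is the sum of $v_k(z)\overline{v_k(z')}$ over all $k$ and all pairs $z,z'$ with $z_i=t$, $z'_i=t'$ and $z_j=z'_j$ for $j\ne i$. If $t\ne t'$, the points $z$ and $z'$ do not lie in a common code. Hence every term vanishes. For $t=t'$ we get the stated sum.
\end{proof}

\noindent
{\bf 2.2 \ Weighted systems}

\begin{df}
A weighted system is an orthonormal family $u_1,\ldots,u_p$ in $\C^Z$ with rational weights $f_1,\ldots,f_p\in(0,1]$, such that the vectors of weight less than one have pairwise disjoint supports. These vectors are called fractional. The density of the system is the function $z\mapsto\sum_jf_j|u_j(z)|^2$.
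\end{df}

The sum of the density over $Z$ is the total weight. When we list a weighted system, vectors of weight zero are to be omitted.

Let $u,u'$ be fractional vectors of weights $f,g$. We \emph{merge} them as follows. If $f+g\le1$, we replace them by the single vector
\begin{equation}\label{merge1}
\frac{\sqrt f\,u+\sqrt g\,u'}{\sqrt{f+g}}
\end{equation}
of weight $f+g$. If $f+g>1$, we replace them by the two vectors
\begin{equation}\label{merge2}
\frac{\sqrt{1-g}\,u+\sqrt{1-f}\,u'}{\sqrt{2-f-g}},\qquad
\frac{\sqrt{1-f}\,u-\sqrt{1-g}\,u'}{\sqrt{2-f-g}}
\end{equation}
of weights $1$ and $f+g-1$ respectively. These are the plane rotations of the usual proof of the Schur--Horn theorem (cf.\ \cite{Horn,Kadison}). The rule for the weights is that of pivotal sampling \cite{DT}.

\begin{lem}\label{merging}
Let a weighted system have integer total weight $m$ and $r$ fractional vectors. Then successive merges turn it into a system of $m$ vectors of weight one with the same density. Each nonzero coordinate of a resulting vector is a coordinate of an original vector multiplied by a real number with rational square.

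If $r>0$ and the supports of the fractional vectors contain $h$ points in all, the merges can be ordered so that the vectors of weight one which they create have at most $h\lceil\log_2r\rceil$ nonzero coordinates in all.
\end{lem}
\begin{proof}
The new vectors of a merge are orthonormal and lie in the span of $u$ and $u'$. At most one of them is fractional, and at most one has weight one. Thus the result is again a weighted system.

Since $u$ and $u'$ have disjoint supports, we can compare the densities on each support separately. For \eqref{merge1} they clearly agree. For \eqref{merge2} the coefficient of $|u(z)|^2$ in the new density is
\[
\frac{(1-g)+(f+g-1)(1-f)}{2-f-g}=f,
\]
and by symmetry that of $|u'(z)|^2$ is $g$. Hence the density and the total weight are preserved. The disjointness also gives the assertion on coordinates.

We merge in rounds. In each round we group the fractional vectors into pairs, leaving at most one over, and merge every pair. After $\lceil\log_2r\rceil$ rounds at most one fractional vector remains. Since the total weight is an integer, none remains. The vectors of weight one created in a single round have disjoint supports inside the given $h$ points. This proves the last assertion.
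\end{proof}

\section{Central formats}
In this section $d$ is central. We put
\[
a=d_1,\qquad b=d_{n-1},\qquad L=d_2\cdots d_{n-2},\qquad \gamma=c/b,
\]
where $L=1$ if $n=3$. Then $N=aLb$. The inequalities $b\le c\le N-b$ read
\begin{equation}\label{range}
1\le\gamma\le aL-1.
\end{equation}
Define $\sigma:Z\to\Z/b\Z$ by
\[
\sigma(z)=z_{n-1}-(z_1+\cdots+z_{n-2}),
\]
and put $Z_s=\sigma^{-1}(s)$. A change of the single coordinate $z_i$ changes the right-hand side by a nonzero integer of absolute value less than $d_i\le b$. Hence each $Z_s$ is a code. It has $aL$ points, one for each choice of $(z_1,\ldots,z_{n-2})$.

\begin{df}
A function $x:Z\to[0,1]\cap\Q$ is admissible if it satisfies the following conditions.
\begin{enumerate}
\item[\rm(A1)] $\sum_{z_i=t}x(z)=c/d_i$ for $1\le i\le n-1$ and $0\le t<d_i$.
\item[\rm(A2)] $\sum_{z\in Z_s}x(z)$ is an integer for every $s$.
\end{enumerate}
\end{df}

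\begin{prop}\label{assemble}
Let $x$ be admissible. For each $s$, choose a weighted system supported in $Z_s$ whose density on $Z_s$ is $x$, and merge it as in Lemma \ref{merging}. Then we obtain $c$ vectors in all, and they define an LME state by \eqref{slices}.
\end{prop}
\begin{proof}
Lemma \ref{merging} applies by (A2). Since the $Z_s$ are disjoint, all the resulting vectors $v_k$ are orthonormal, and $\sum_k|v_k(z)|^2=x(z)$. Their number is $\sum_zx(z)$, which is $c$ by (A1). The support of each $v_k$ is a code. Therefore Lemma \ref{code} and (A1) give $P^{(i)}=(c/d_i)I$, and Lemma \ref{proj} applies.
\end{proof}

The constant function $c/N$ satisfies (A1), but its sum over $Z_s$ is $\gamma$. We correct it by a sawtooth function. Write $\{y\}=y-\lfloor y\rfloor$, and put
\[
\varphi(s)=\{s\gamma\}-\frac{b-\gcd(b,c)}{2b},\qquad
m_s=\lfloor(s+1)\gamma\rfloor-\lfloor s\gamma\rfloor .
\]
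Both have period $b$. As $s$ runs through $\Z/b\Z$, the number $\{s\gamma\}$ takes each multiple of $\gcd(b,c)/b$ in $[0,1)$ equally often. Hence
\begin{equation}\label{saw}
\sum_{s\in\Z/b\Z}\varphi(s)=0,\qquad|\varphi(s)|<\frac12,\qquad
\varphi(s)-\varphi(s+1)=m_s-\gamma .
\end{equation}
Moreover $\lfloor\gamma\rfloor\le m_s\le\lceil\gamma\rceil$. For $z\in Z_s$ we define
\begin{equation}\label{density}
x(z)=\frac cN+\frac1{L(a-1)}\times
\begin{cases}
\varphi(s)&(z_1=0),\\
\varphi(s)-\varphi(s+1)&(0<z_1<a-1),\\
-\varphi(s+1)&(z_1=a-1).
\end{cases}
\end{equation}

\begin{prop}\label{key}
The function \eqref{density} is admissible. Its sum over $Z_s$ is $m_s$, and $0<x(z)<1$ for all $z$.
\end{prop}
\begin{proof}
First fix $z_1,\ldots,z_{n-2}$ and sum over $z_{n-1}$. Then $\sigma(z)$ runs through $\Z/b\Z$, so the correction terms add up to zero by \eqref{saw}. This proves (A1) for $i\le n-2$.

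Next fix $z_2,\ldots,z_{n-1}$ and sum over $z_1$. We have $\sigma(z)=\tau-z_1$ with $\tau$ independent of $z_1$. Up to a common factor, the correction terms add up to
\[
\sum_{j=0}^{a-2}\varphi(\tau-j)-\sum_{j=1}^{a-1}\varphi(\tau-j+1)=0.
\]
This proves (A1) for $i=n-1$.

On $Z_s$ each value of $z_1$ occurs $L$ times. Thus each of $\varphi(s)$ and $-\varphi(s+1)$ occurs $L(a-1)$ times, and
\[
\sum_{z\in Z_s}x(z)=\gamma+\varphi(s)-\varphi(s+1)=m_s.
\]
This proves (A2).

It remains to bound $x$. By \eqref{range}, the number $c/N=\gamma/(aL)$ lies between $1/(aL)$ and $1-1/(aL)$. If $z_1=0$ or $z_1=a-1$, then
\[
\Bigl|x(z)-\frac cN\Bigr|<\frac1{2L(a-1)}\le\frac1{aL},
\]
since $a\ge2$. Hence $0<x(z)<1$. If $0<z_1<a-1$, put $\gamma'=aL-\gamma$ and $m'=aL-m_s$. From \eqref{saw} we obtain
\[
x(z)=\frac{m_s-\gamma/a}{L(a-1)},\qquad 1-x(z)=\frac{m'-\gamma'/a}{L(a-1)}.
\]
We have $m_s\ge\lfloor\gamma\rfloor$ and $m'\ge\lfloor\gamma'\rfloor$. Also $\gamma,\gamma'\ge1$ by \eqref{range}. Since $\lfloor y\rfloor>y/2\ge y/a$ for all $y\ge1$, both numerators are positive.
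\end{proof}

\begin{prop}\label{real}
A real LME state of format $d$, whose amplitudes have rational squares, is obtained with $O(D+N\log N)$ operations.
\end{prop}
\begin{proof}
Let $x$ be given by \eqref{density}. In Proposition \ref{assemble} take the vectors $e_z$ $(z\in Z_s)$ with weights $x(z)$. There are at most $\lceil\log_2N\rceil$ rounds of merges, and one round costs $O(N)$ operations for all $s$ together. Writing out the state costs $O(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
(1) Let $x$ be given by \eqref{density} and fix $0\le s<b$. Divide $Z_s$ into the sets $E_0,E_1,E_2$ defined by $z_1=0$, $0<z_1<a-1$ and $z_1=a-1$. They have $L$, $(a-2)L$ and $L$ points. The function $x$ is constant on each of them, and its sums over them are
\begin{equation}\label{masses}
t_0=\frac\gamma a+\frac{\varphi(s)}{a-1},\qquad
t_1=\frac{a-2}{a-1}\Bigl(m_s-\frac\gamma a\Bigr),\qquad
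t_2=\frac\gamma a-\frac{\varphi(s+1)}{a-1}.
\end{equation}
For $E_l\ne\emptyset$, number its points by $\nu(z)=0,\ldots,|E_l|-1$ in the lexicographic order of $(z_1,\ldots,z_{n-2})$, and put
\[
u_{l,h}=\frac1{\sqrt{|E_l|}}\sum_{z\in E_l}
\exp\Bigl(\frac{2\pi\sqrt{-1}\,h\,\nu(z)}{|E_l|}\Bigr)e_z
\qquad(0\le h<|E_l|).
\]
Give weight one to $u_{l,h}$ for $1\le h\le\lfloor t_l\rfloor$, and weight $f_l=\{t_l\}$ to $u_l:=u_{l,0}$. This is possible since $t_l<|E_l|$ by Proposition \ref{key}. We obtain a weighted system whose density on $E_l$ is $t_l/|E_l|$, which is the value of $x$ there.

The sum $f_0+f_1+f_2$ is an integer, and so it is $0$, $1$ or $2$. If it is $0$, there is nothing to merge. If it is $1$, merging gives the vector
\begin{equation}\label{one}
\sqrt{f_0}\,u_0+\sqrt{f_1}\,u_1+\sqrt{f_2}\,u_2,
\end{equation}
where terms of weight zero are omitted. If it is $2$, then all $f_l$ are positive and $f_0+f_1>1$. Merging $u_0$ with $u_1$ first, we get the two vectors
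\begin{equation}\label{two}
\frac{\sqrt{1-f_1}\,u_0+\sqrt{1-f_0}\,u_1}{\sqrt{f_2}},\qquad
\sqrt{\frac{1-f_2}{f_2}}\Bigl(\sqrt{1-f_0}\,u_0-\sqrt{1-f_1}\,u_1\Bigr)+\sqrt{f_2}\,u_2 .
\end{equation}

List the vectors $u_{l,h}$ with $1\le h\le\lfloor t_l\rfloor$ in the lexicographic order of $(l,h)$, followed by \eqref{one} or \eqref{two} when present. The list has $m_s$ members. Call them $v_k$ for $\lfloor s\gamma\rfloor\le k<\lfloor(s+1)\gamma\rfloor$. By Proposition \ref{assemble}, the vector \eqref{slices} is an LME state.

The index $k$ belongs to $s=\lceil(k+1)/\gamma\rceil-1$. The amplitude at $(z,k)$ vanishes unless $z\in Z_s$. In that case it is read off from \eqref{masses}, \eqref{one}, \eqref{two} and the definition of $u_{l,h}$. This takes one greatest common divisor and $O(n)$ arithmetic steps on rational numbers of $O(\log D)$ bits. As $n\le\log_2D$, assertion (1) follows.

\smallskip
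(2) Consider the linear equations (A1) together with $\sum_{z\in Z_s}x(z)=m_s$ $(s\in\Z/b\Z)$. Their number is $F$, and \eqref{density} solves them. We apply the usual rounding argument (cf.\ \cite{BF}). Suppose that a rational solution $x\in[0,1]^Z$ has more than $F$ values in the open interval $(0,1)$. Then the homogeneous equations have a nonzero rational solution $y$ supported on the corresponding points. Replace $x$ by $x+\lambda y$, where $\lambda>0$ is maximal subject to $x+\lambda y\in[0,1]^Z$. The new solution is rational and has fewer values in $(0,1)$.

After at most $N$ steps we reach an admissible $x$ with at most $F$ values in $(0,1)$. At most $c$ of its values equal $1$, because its sum is $c$. Apply Proposition \ref{assemble} to the vectors $e_z$ with weights $x(z)$. By Lemma \ref{merging}, the vectors created by merging have at most $F\lceil\log_2F\rceil$ nonzero coordinates in all. The other vectors contribute at most $c$. All coordinates are real and have rational squares.
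\end{proof}

\section{Castling transformations over $K$}
In this section a format need not be normalized. For $0<c<N$, the \emph{castling transform} of $d=(d_1,\ldots,d_{n-1},c)$ is $d'=(d_1,\ldots,d_{n-1},c')$ with $c'=N-c$. The first assertion of the next proposition is known from \cite{BRV,BLRV}. For the second we use Householder reflections, so that no nested square roots appear.

\begin{prop}\label{castling}
The format $d$ has an LME state if and only if $d'$ has one. From an LME state of format $d'$ with amplitudes in $K$ we obtain one of format $d$ with amplitudes in $K$ by $O(N^2c')$ operations.
\end{prop}
\begin{proof}
If $P$ is an orthogonal projection of rank $c'$ with $P^{(i)}=(c'/d_i)I$, then $I-P$ has rank $c$ and $(I-P)^{(i)}=(c/d_i)I$. By Lemma \ref{proj} and symmetry, this proves the first assertion.

For the second, we must find an orthonormal basis in $K^N$ of the orthogonal complement of given orthonormal vectors $v_0,\ldots,v_{c'-1}\in K^N$. Number the standard basis as $e_0,\ldots,e_{N-1}$. For $k=0,\ldots,c'-1$ define successively
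\[
y_k=R_{k-1}\cdots R_0v_k,\qquad
R_k=I-2\,\frac{(y_k-e_k)(y_k-e_k)^{T}}{\|y_k-e_k\|^2},
\]
where $y_0=v_0$, and $R_k=I$ if $y_k=e_k$. Each $R_k$ is a symmetric orthogonal matrix over $K$ with $R_ky_k=e_k$.

We claim that $R_k\cdots R_0v_j=e_j$ for $j\le k$. By induction, $y_k$ is orthogonal to $e_0,\ldots,e_{k-1}$. Hence $R_k$ fixes these vectors, and the claim follows. Therefore the vectors
\[
R_0\cdots R_{c'-1}e_j\qquad(c'\le j<N)
\]
form the required basis. We apply at most $c'$ reflections to each of $N$ vectors, and one application costs $O(N)$ operations. The factors $\sqrt c$ and $\sqrt{c'}$ in \eqref{slices} lie in $K$.
\end{proof}

Chains of castling transformations can be long for the formats $(2,b,c)$. For them we use the following result of \cite{BLRV}, whose short proof we include.

\begin{prop}\label{qubit}
Let $b,\delta\ge1$. The format $(2,b,b+\delta)$ has an LME state if and only if $b=p\delta$ for an integer $p$. In this case one is given by
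\begin{equation}\label{cg}
\frac1{\sqrt{\delta p(p+1)}}\sum_{h=0}^{\delta-1}\sum_{j=0}^{p-1}
\Bigl(\sqrt{p-j}\;e_0\otimes e_{j,h}\otimes e_{j,h}
+\sqrt{j+1}\;e_1\otimes e_{j,h}\otimes e_{j+1,h}\Bigr),
\end{equation}
where $e_{j,h}=e_{j\delta+h}$.
\end{prop}
\begin{proof}
If $b>\delta$, the castling transform is $(2,b-\delta,b)$ up to order. Repeating this, we reach $(2,b_0,b_0+\delta)$ with $0<b_0\le\delta$ and $b_0\equiv b\pmod\delta$. If an LME state exists, then $b_0+\delta\le2b_0$ by Lemma \ref{proj}. Hence $b_0=\delta$.

Conversely, any two terms of \eqref{cg} differ in at least two factors, so all marginals are diagonal. Before normalization their diagonal entries are $\delta p(p+1)/2$, $p+1$ and $p$ respectively. Thus \eqref{cg} is an LME state.
\end{proof}

\section{The construction in an arbitrary format}
Let $d$ be normalized with $n\ge2$, and put $b=d_{n-1}$. If $c<N$, then $n\ge3$ and $N/b$ is an integer at least $2$. Hence exactly one of the following cases occurs.

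\begin{enumerate}
\item[(I)] $c>N$. We stop without a state.
\item[(II)] $c=N$. We take the standard basis of $\C^Z$ in \eqref{slices}.
\item[(III)] $c\le N-b$. The format is central, and we take the state of Proposition \ref{real}.
\item[(IV)] $N-b<c<N$ and $N=2b$. The format is $(2,b,c)$. If $c-b$ divides $b$, we take \eqref{cg}. Otherwise we stop without a state.
\item[(V)] $N-b<c<N$ and $N\ge3b$. We apply the construction to the normalization of the castling transform $d'$. If it gives a state, we restore the order of the factors and apply Proposition \ref{castling}. Otherwise we stop without a state.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
In case (V) the normalization of $d'$ still has at least two factors, namely $d_1,\ldots,d_{n-1}$. Moreover $c'<b$ and $c>N-b\ge2b$. Thus the total dimension $Nc'$ of $d'$ is less than $D/2$. Consequently we reach one of the cases (I)--(IV) after at most $\log_2D$ steps.

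By Proposition \ref{castling}, all formats met on the way have an LME state, since $d$ has one. By Lemma \ref{proj} and Proposition \ref{qubit}, the construction therefore cannot stop without a state. The state chosen for the last format is LME by Lemma \ref{proj}, Proposition \ref{real} or Proposition \ref{qubit}, and its amplitudes lie in $K$. Proposition \ref{castling} carries it back to an LME state of format $d$ with amplitudes in $K$.

Finally we count the operations. The last format costs $O(D\log D)$. In case (V) we have $N=c+c'<2c$ and $(c')^2<b^2\le Nc=D$. Hence this step costs $O(N^2c')=O(D^{3/2})$. The total dimension is at least halved at each step, so the sum of all costs is $O(D^{3/2})$.
\end{proof}

\begin{rem}
The construction stops without a state exactly when no LME state exists. Thus we also recover the recursive existence criterion of \cite{BRV}, without invariant theory.
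\end{rem}

\section{Examples}
We first take the format $(3,4,5)$. For $s=0,1,2,3$ we have $\varphi(s)=-\frac38,-\frac18,\frac18,\frac38$ and $m_s=1,1,1,2$. Formula \eqref{density} gives
\[
\bigl(x(i,j)\bigr)=\frac1{48}
\begin{pmatrix}
11&17&23&29\\
38&14&14&14\\
11&29&23&17
\end{pmatrix}.
\]
The rows add up to $5/3$, the columns to $5/4$, and the diagonals $j-i\equiv s\pmod4$ to $m_s$. Writing $e_{ij}=e_i\otimes e_j$, we obtain from \eqref{one} and \eqref{two} the vectors
\begin{align*}
v_0&=\bigl(\sqrt{11}\,e_{00}+\sqrt{14}\,e_{11}+\sqrt{23}\,e_{22}\bigr)/\sqrt{48},\\
v_1&=\bigl(\sqrt{17}\,e_{01}+\sqrt{14}\,e_{12}+\sqrt{17}\,e_{23}\bigr)/\sqrt{48},\\
v_2&=\bigl(\sqrt{23}\,e_{02}+\sqrt{14}\,e_{13}+\sqrt{11}\,e_{20}\bigr)/\sqrt{48},\\
v_3&=\bigl(\sqrt{10}\,e_{03}+\sqrt{19}\,e_{10}\bigr)/\sqrt{29},\\
v_4&=\bigl(19\,e_{03}-\sqrt{190}\,e_{10}+29\,e_{21}\bigr)/\sqrt{1392}.
\end{align*}
Then $5^{-1/2}\sum_kv_k\otimes e_k$ is absolutely maximally entangled.

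Next we take the format $(7,37,515,133383)$. Case (V) occurs three times:
\[
(7,37,515,133383)\longrightarrow(2,7,37,515)\longrightarrow(2,3,7,37)\longrightarrow(2,3,5,7).
\]
The last format is central, with $a=2$, $L=3$ and $\gamma=7/5$. The set $E_1$ is empty, and \eqref{masses} gives the following values.
\[
\begin{array}{c|ccccc}
s&0&1&2&3&4\\ \hline
10\,t_0&3&7&11&5&9\\
10\,t_2&7&3&9&5&11\\
m_s&1&1&2&1&2
\end{array}
\]
Each code $Z_s$ has three points of weight $t_0/3$ and three of weight $t_2/3$. Merging gives a real LME state of format $(2,3,5,7)$. Three applications of Proposition \ref{castling} turn it into one of the original format.

\end{document}
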